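\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\sigmahat}{\widehat{\sigma}}
\newcommand{\iwr}{\textnormal{\textsc{iwr}}}
\newcommand{\dan}{\textnormal{\textsc{dan}}}
\newcommand{\aphci}{\textnormal{\textsc{aph-ci}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
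\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Post-Hoc Large-Sample Inference under Minimal Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic e-variables yield large-sample confidence intervals whose level may be chosen after seeing the data. The basic example is $\exp(\lambda S_n/V_n-\lambda^2/2)$, where $S_n/V_n$ is the self-normalized sum. It is known to be valid in the domain of attraction of a Gaussian, and to be valid uniformly over families with bounded standardized third moments. We replace both assumptions by one that is necessary and sufficient. The statistic is a distribution-uniform asymptotic e-variable for every $\lambda\in\R$ if and only if the family is \emph{balanced}, an explicit condition that requires no moments. This in turn holds if and only if the mean of $S_n/V_n$ tends to zero uniformly. We also determine exactly which mixtures over $\lambda$ are valid, and how they must be truncated. Finally, under finite variance, the width of a post-hoc interval at small levels can come within any factor larger than one of the Wald width, but no procedure attains the factor one.
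\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

A classical confidence interval loses its guarantee if the analyst adjusts the significance level after looking at it. Intervals obtained from e-variables keep a guarantee on risk under any such adjustment~\cite{grunwald,koning}. Chugg, Gauthier, Jordan, Ramdas and Waudby-Smith~\cite{chugg} carried this idea to the large-sample setting, where the role of e-variables is played by sequences of nonnegative statistics whose means are at most one in the limit.

Their central example is due to Ignatiadis, Wang and Ramdas~\cite{iwr}. For iid observations $X_1,X_2,\dots$ and a location $\theta$, let
\begin{equation}\label{eq:iwr}
E_n^{\iwr}(\theta;\lambda):=\exp\Big(\lambda T_n-\frac{\lambda^2}{2}\Big),\qquad
T_n:=\frac{S_n}{V_n}=\frac{\sum_{i\le n}(X_i-\theta)}{\big(\sum_{i\le n}(X_i-\theta)^2\big)^{1/2}} .
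\end{equation}
Theorem 3.1 of~\cite{chugg} shows that this is an asymptotic e-variable when the data have mean $\theta$ and lie in the domain of attraction of a Gaussian. It also shows that validity is uniform over a family $\calP$ of such laws when
\begin{equation}\label{eq:skew}
\sup_{P\in\calP}\E_P|X_1-\theta|^3/\sigma_P^3<\infty ,
\end{equation}
where $\sigma_P^2$ is the variance. The same paper mixes $\lambda$ over compact sets, with a pointwise guarantee. It leaves open the uniform integrability needed for a uniform guarantee, and it asks whether some form of truncation is unavoidable.

Both parts of that theorem rest on convergence of $T_n$ to a Gaussian. But an e-variable needs only an inequality, and for symmetric data the inequality holds without any central limit theorem. This paper finds the exact condition. It is a weak form of symmetry, which concerns only the scales at which observations are rare.

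\subsection{Contributions and outline}

Section~\ref{sec:prelims} recalls the definitions and introduces balanced families. Our results are then as follows.
\begin{enumerate}
\item Section~\ref{sec:iwr} contains the main result, Theorem~\ref{thm:main}. The \iwr{} statistic is a $\calP$-uniform asymptotic e-variable for all $\lambda\in\R$ if and only if $\calP$ is balanced, and also if and only if $\sup_P|\E_PT_n|\to0$. Nothing is assumed about $\calP$. This strictly extends both parts of~\cite[Theorem 3.1]{chugg} and settles the question on uniform integrability. Theorem~\ref{thm:sharp} identifies the families on which the e-variable is also sharp.
\item Section~\ref{sec:mixtures} determines all mixing distributions and truncation levels that are valid on every balanced family (Theorem~\ref{thm:mix}). They coincide with those that are valid pointwise under finite variance. The Gaussian mixture is valid exactly when it is capped at a level $e^{o(n)}$, and it gives a distribution-uniform post-hoc interval in closed form.
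\item Section~\ref{sec:limits} concerns arbitrary procedures. Theorem~\ref{thm:width} shows that under finite variance the attainable constants in front of $\sqrt{2\log(1/\alpha)}$, as $\alpha\to0$, are exactly the numbers larger than one.
\end{enumerate}
The longer proofs are collected in Appendix~\ref{app:proofs}.

\subsection{Related work}

Martinez-Taboada, Chugg and Ramdas~\cite{bentkus} replace the exponential in~\eqref{eq:iwr} by truncated powers, and prove pointwise validity in the domain of attraction of a Gaussian. Ramdas~\cite{ramdas} shows that the supremal exponential growth rate of a pointwise asymptotic e-variable is the infimal Kullback--Leibler divergence from the alternative to the null. For a mean with unknown finite variance this infimum is zero. The growth ceiling in Proposition~\ref{prop:limits}(i) is an elementary instance of that phenomenon.

The theory of $T_n$ is much older. Efron~\cite{efron} treated symmetric observations by conditioning on their absolute values. Gin\'e, G\"otze and Mason~\cite{ggm} proved that $T_n$ is asymptotically standard normal exactly for centered laws in the domain of attraction of a Gaussian. They also proved that tightness of $(T_n)$ implies a sub-Gaussian bound with some constant, and Griffin~\cite{griffin} gave an analytic criterion for tightness. Our main theorem characterizes when the sub-Gaussian bound holds in the limit with the \emph{standard Gaussian} constant. Normal limits for triangular arrays are characterized by Mason~\cite{mason} and by Li, Liu, Shao, Shi and Xu~\cite{li}. Theorem~\ref{thm:sharp} is close to those results and to O'Brien's theorem on the maximal term~\cite{obrien}, whereas Theorem~\ref{thm:main} involves no limit law. For a single law in the domain of attraction, the exponent in our tail bound is that of Shao's moderate deviation theorem~\cite{shao}.

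Several of our tools are borrowed. Bercu and Touati~\cite{bercu} used the sign of the clipped mean to obtain one-sided exponential inequalities; balance is an asymptotic, two-sided relative of their condition. Our tail bound adapts the pseudo-maximization of de la Pe\~na, Klass and Lai~\cite{dlp}. The proof of necessity uses Karamata's polynomial method~\cite{karamata}, together with a Laplace representation of the kind used in~\cite{fuchs}. The lower bounds combine the contamination idea of Bahadur and Savage~\cite{bahadur} with Baire's theorem. Topological arguments appear in related testing problems in~\cite{dembo,ramdas}.

\subsection{Notation and background}

Throughout, $\calP$ is a nonempty family of laws on $\R$, and each $P\in\calP$ comes with a real number $\theta=\theta(P)$. In applications $\theta$ is the mean, but we do not assume that a mean exists. Under $P$ the variables $X,X_1,X_2,\dots$ are iid with law $P$, and we put $Y=X-\theta$ and $Y_i=X_i-\theta$. We set $T_n=0$ when $V_n=0$. By Cauchy--Schwarz, $|T_n|\le\sqrt n$.

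We write $\calM_2(\theta)$ for the laws with mean $\theta$ and finite variance, and $\calM_2$ for their union over $\theta$. The sample mean is $\Xbar_n$, and $\sigmahat_n^2=n^{-1}\sum_{i\le n}(X_i-\Xbar_n)^2$. The variable $Z$ is standard normal. A function $g$ has \emph{exponential growth} if $|g(t)|\le Ce^{C|t|}$ for some $C$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Asymptotic e-variables and post-hoc confidence intervals}

We use the definitions of~\cite{chugg,iwr}. Nonnegative statistics $E_n=E_n(\theta)$ form a \emph{$\calP$-uniform asymptotic e-variable} if
\[
\limsup_{n\to\infty}\sup_{P\in\calP}\E_P[E_n]\le1 .
\]
Random sets $(\calH_n(\alpha))_{\alpha>0}$ form a \emph{$\calP$-uniform asymptotic post-hoc confidence interval} (\aphci) if the random variables $\sup_{\alpha>0}\ind{\theta\notin\calH_n(\alpha)}/\alpha$ satisfy the same inequality. Without the word ``uniform,'' each definition is required only of every singleton $\{P\}\subseteq\calP$.

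If $\calH_n(\alpha)\supseteq\{\theta:E_n(\theta)<1/\alpha\}$ for all $\alpha$, then the supremum above is at most $E_n(\theta)$. Thus every (uniform) asymptotic e-variable gives a (uniform) \aphci.

\subsection{Balanced families}

Let $\tau(y)=\max\{-1,\min\{1,y\}\}$ denote clipping at $\pm1$. For $s>0$ define
\[
b_P(s):=\E_P[\tau(sY)],\qquad q_P(s):=\E_P[\tau(sY)^2].
\]
The function $q_P$ is continuous and nondecreasing, with limits $0$ at zero and $q_P(\infty):=P(Y\ne0)$ at infinity. It satisfies
\begin{equation}\label{eq:doubling}
q_P(rs)\le\max\{1,r^2\}\,q_P(s)\qquad(r,s>0).
\end{equation}
Informally, a sample of size $n$ has $V_n$ of order $1/s$ or more when $q_P(s)\approx1/n$. Large samples therefore probe the scales at which $q_P$ is small.

\begin{definition}[Balance and uniform attraction]\label{def:balanced}
For $\eps>0$ let
\[
\beta(\eps):=\sup\frac{|b_P(s)|}{q_P(s)},\qquad \ell(\eps):=\sup\frac{P(s|Y|>1)}{q_P(s)},
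\]
where both suprema run over all $P\in\calP$ and $s>0$ with $0<q_P(s)\le\eps$, and $\sup\emptyset=0$. We call $\calP$ \emph{balanced} if $\beta(\eps)\to0$ as $\eps\downarrow0$. We say that $\calP$ is \emph{uniformly in} \dan{} if every $P\in\calP$ is nondegenerate with mean $\theta(P)$, and $\ell(\eps)\to0$ as $\eps\downarrow0$.
\end{definition}

For a single nondegenerate law, balance says that
\[
x\,\big|\E\max\{-x,\min\{x,Y\}\}\big|=o\big(\E\min\{Y^2,x^2\}\big)\qquad(x\to\infty).
\]
The condition on $\ell$ then says that $x^2P(|Y|>x)=o(\E[Y^2\ind{|Y|\le x}])$. This is L\'evy's criterion for the domain of attraction of a Gaussian. The following examples are verified in Appendix~\ref{proof:examples}.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(i)] The family of all laws symmetric about $\theta$ is balanced.
\item[(ii)] Every family that is uniformly in \dan{} is balanced.
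\item[(iii)] Suppose that each $P\in\calP$ has mean $\theta(P)$ and variance $\sigma_P^2\in(0,\infty)$, and that $Y^2/\sigma_P^2$ is uniformly integrable over $\calP$. Then $\calP$ is uniformly in \dan.
\item[(iv)] Suppose that $\E_PY=0$, that $P(|Y|>x)$ is regularly varying with index $-p$ for some $p\in(1,2)$, and that $P(Y>x)/P(|Y|>x)\to\rho$. Then $\{P\}$ is balanced if and only if $\rho=1/2$.
\end{enumerate}
\end{proposition}

Part (iii) covers~\eqref{eq:skew}, as well as a uniform bound on any standardized moment of order larger than two. Parts (i) and (iv) give balanced laws outside the domain of attraction of a Gaussian, and those in (iv) need not be symmetric.

\section{Constructing Post-Hoc Intervals under Minimal Assumptions}

\subsection{The IWR asymptotic e-variable}\label{sec:iwr}

We can now state the main result. Its proof is in Appendix~\ref{proof:main}.

\begin{theorem}\label{thm:main}
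For any family $\calP$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\calP$ is balanced.
\item[(b)] For every $\lambda\in\R$, $(E_n^{\iwr}(\theta;\lambda))$ is a $\calP$-uniform asymptotic e-variable.
\item[(c)] $\sup_{P\in\calP}|\E_P[T_n]|\to0$.
\end{enumerate}
When they hold, for each $R<\infty$ the variables $\sup_{|\lambda|\le R}E_n^{\iwr}(\theta;\lambda)$ are uniformly integrable over $n$ and $P$. Moreover, (b) remains true when $\lambda$ is replaced by data-dependent $\lambda_n\in[-R,R]$ such that $\sup_PP(|\lambda_n-\lambda|>\delta)\to0$ for all $\delta>0$.
\end{theorem}

The pointwise characterization is the case $\calP=\{P\}$. For instance, under the tails of Proposition~\ref{prop:examples}(iv), the \iwr{} statistic is valid for all $\lambda$ exactly when the two tails are asymptotically equal. The implication from (c) to (b) says that asymptotic unbiasedness of $T_n$ alone forces its moment generating function below that of $Z$ in the limit.

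\begin{remark}[On the hypotheses]
Both signs of $\lambda$ are needed in (b): if $Y\equiv-1$, then the statistic is valid for all $\lambda\ge0$. The bound $R$ on $\lambda_n$ must be deterministic, and the almost sure boundedness in~\cite[Theorem 3.1]{chugg} should be read in this way. Indeed, let $Y=1$ with probability $0.9$ and $Y=-9$ otherwise. Take $\lambda_n=\sqrt n$ if $Y_1=\dots=Y_n=1$, and $\lambda_n=1$ otherwise. Then $\lambda_n\to1$ almost surely, but $\E[E_n^{\iwr}(\theta;\lambda_n)]\ge(0.9\sqrt e)^n\to\infty$.
\end{remark}

To prove sufficiency we compare $T_n$ with its symmetrization
\[
\widetilde T_n:=\sum_{i\le n}\xi_iY_i/V_n ,
\]
where the $\xi_i$ are iid uniform signs independent of the data, and $\widetilde T_n=0$ if $V_n=0$. Since $\cosh y\le e^{y^2/2}$, conditioning on the data gives
\begin{equation}\label{eq:hoeffding}
\E_P\big[e^{\lambda\widetilde T_n}\big]\le e^{\lambda^2/2}\qquad\text{for all }P,\ n,\ \lambda .
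\end{equation}
The comparison is made by the next result, proved in Appendix~\ref{proof:comparison}.

\begin{proposition}\label{prop:comparison}
Let $\calP$ be balanced.
\begin{enumerate}
\item[(i)] For each $a\in(1,2]$ there are $C<\infty$ and $\gamma\in(0,1/8]$ such that
\[
\sup_{P\in\calP}P(|T_n|\ge x)\le C\big(e^{-x^2/(2a)}+e^{-\gamma n}\big)\qquad\text{for all }n\ge1,\ x>0 .
\]
\item[(ii)] For every continuous $g$ of exponential growth, $\sup_{P\in\calP}|\E_Pg(T_n)-\E_Pg(\widetilde T_n)|\to0$.
\end{enumerate}
\end{proposition}

Because $|T_n|\le\sqrt n$, part (i) gives $P(|T_n|\ge x)\le2Ce^{-\gamma x^2}$ for all $x>0$. In particular,
\begin{equation}\label{eq:expmoments}
\sup_n\sup_{P\in\calP}\E_P\big[e^{R|T_n|}\big]<\infty\qquad\text{for every }R<\infty .
\end{equation}

Attraction to a Gaussian is thus not what makes the \iwr{} statistic valid. It is exactly what makes it sharp. The following theorem is proved in Appendix~\ref{proof:sharp}.

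\begin{theorem}\label{thm:sharp}
For any family $\calP$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\calP$ is uniformly in \dan.
\item[(b)] $\sup_{P\in\calP}|\E_P[E_n^{\iwr}(\theta;\lambda)]-1|\to0$ for every $\lambda\in\R$.
\item[(c)] $\sup_{P\in\calP}|\E_Pg(T_n)-\E g(Z)|\to0$ for every continuous $g$ of exponential growth.
\end{enumerate}
\end{theorem}

By (c), the Bentkus-type e-variables of~\cite{bentkus}, which are normalized versions of $(T_n-\lambda)_+^p$, are distribution-uniform on these families for every $p>0$.

\subsection{Choosing \texorpdfstring{$\lambda$}{lambda}: the method of mixtures}\label{sec:mixtures}

The best $\lambda$ depends on the level $\alpha$, which is not known in advance, so it is natural to average over $\lambda$. Let $\nu$ be a probability measure on $\R$, and let $K_n\in(0,\infty]$ be deterministic with $K_n\to\infty$. The choice $K_n\equiv\infty$ means no truncation. Define
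\[
g_\nu(t):=\int e^{\lambda t-\lambda^2/2}\dd\nu(\lambda),\qquad
E_n^\nu:=g_\nu(T_n)\wedge K_n,\qquad
\overline E_n:=\max_{|t|\le\sqrt n}g_\nu(t)\wedge K_n .
\]
The function $g_\nu$ is convex and at most $e^{t^2/2}$, and $\overline E_n$ is the largest value that $E_n^\nu$ can take. The proof of the next theorem is in Appendix~\ref{proof:mix}.

\begin{theorem}\label{thm:mix}
The following are equivalent.
\begin{enumerate}
\item[(a)] $(E_n^\nu)$ is a $\calP$-uniform asymptotic e-variable for every balanced family $\calP$.
\item[(b)] $(E_n^\nu)$ is a pointwise asymptotic e-variable for $\calM_2(\theta)$.
\item[(c)] $\int e^{c\lambda^2}\dd\nu(\lambda)<\infty$ for some $c>0$, and $\limsup_nn^{-1}\log\overline E_n\le0$.
\end{enumerate}
For $K_n\equiv\infty$, they hold if and only if $\int e^{c\lambda^2}\dd\nu(\lambda)<\infty$ for every $c>0$.
\end{theorem}

Three examples illustrate the theorem.
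\begin{itemize}
\item A compactly supported $\nu$ needs no truncation. Hence the two \iwr{} intervals of~\cite[Theorems 3.2 and 3.6]{chugg}, taken closed, are uniform \aphci s on every balanced family. Compactness is not needed either: the density proportional to $e^{-\lambda^4}$ has full support and requires no truncation.
\item A Gaussian $\nu$ is valid if and only if $\log K_n=o(n)$.
\item A Laplace or Cauchy $\nu$ is invalid for every $K_n\to\infty$, however slow the growth.
\end{itemize}
Let us invert the Gaussian mixture.

\begin{corollary}\label{cor:ci}
Fix $\kappa>0$ and $K_n\to\infty$ with $\log K_n=o(n)$. For $\alpha\in(0,1]$ let
\[
y_\alpha:=\sqrt{\big(1+\kappa^{-2}\big)\log\frac{1+\kappa^2}{\alpha^2}},\qquad
\calH_n(\alpha):=\bigg[\Xbar_n\pm\frac{y_\alpha\sigmahat_n}{\sqrt{n-y_\alpha^2}}\bigg]
\]
if $y_\alpha^2<n$ and $\alpha K_n\ge1$, and let $\calH_n(\alpha)=\R$ otherwise. Put $\calH_n(\alpha)=\calH_n(1)$ for $\alpha>1$. Then $(\calH_n)$ is a $\calP$-uniform \aphci{} for $\theta$ on every balanced family $\calP$.
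\end{corollary}

\begin{proof}
For $\nu=N(0,\kappa^2)$ we have $g_\nu(t)=(1+\kappa^2)^{-1/2}\exp\{\kappa^2t^2/(2+2\kappa^2)\}$, so Theorem~\ref{thm:mix} applies. If $\alpha\le1$ and $\alpha K_n\ge1$, then $E_n^\nu<1/\alpha$ implies $S_n^2\le y_\alpha^2V_n^2$. With $\Delta=\Xbar_n-\theta$ we have $S_n=n\Delta$ and $V_n^2=n\sigmahat_n^2+n\Delta^2$, so this reads $(n-y_\alpha^2)\Delta^2\le y_\alpha^2\sigmahat_n^2$. Hence $\calH_n(\alpha)\supseteq\{\theta:E_n^\nu<1/\alpha\}$ for all $\alpha>0$.
\end{proof}

Here $y_\alpha$ is of order $\sqrt{\log(1/\alpha)}$ as $\alpha\to0$. By contrast, a mixture supported on a fixed interval $[-R,R]$ has $g_\nu(t)\le e^{R|t|}$, so its threshold is at least $\log(1/\alpha)/R$.

\subsection{Limits on growth and width}\label{sec:limits}

The restrictions in Theorem~\ref{thm:mix}(c) are not peculiar to self-normalized sums. They follow from two constraints on all asymptotic e-variables, proved in Appendix~\ref{proof:limits}.

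\begin{proposition}\label{prop:limits}
Let $E_n=E_n(X_1,\dots,X_n)$ be any pointwise asymptotic e-variable for $\calM_2(0)$.
\begin{enumerate}
\item[(i)] For every $Q\in\calM_2$, $\limsup_nn^{-1}\log\E_Q[E_n]\le0$.
\item[(ii)] There are a compactly supported $P_0\in\calM_2(0)$ with variance $\sigma^2>0$ and a constant $B\in(0,\infty)$ such that, for every $\mu\in\R$,
\[
\limsup_{n\to\infty}\E_{P_0}[E_nL_n(\mu)]\le2e^{B\mu^2},\qquad
L_n(\mu):=\prod_{i\le n}\Big(1+\frac{\mu X_i}{\sigma\sqrt n}\Big).
\]
\end{enumerate}
\end{proposition}

Together with Theorem~\ref{thm:mix}, part (i) gives a precise answer to the truncation question of~\cite[Section 3.4]{chugg}. Neither a cap nor a bounded range for $\lambda$ is necessary, but growth must be subexponential. Every subexponential rate is attained. Indeed, under an alternative with finite variance, $T_n^2/n$ has a positive limit almost surely, so the capped Gaussian mixture eventually equals $K_n$.

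Part (ii) constrains widths. Recall that the Wald interval has half-width $z_{1-\alpha/2}\sigmahat_n/\sqrt n$, where $z_{1-\alpha/2}\sim\sqrt{2\log(1/\alpha)}$ as $\alpha\to0$. The proof of the following result is in Appendix~\ref{proof:width}.

\begin{theorem}\label{thm:width}
Let $(\calH_n)$ be any pointwise \aphci{} for the mean on $\calM_2$. Suppose that $w:(0,1)\to(0,\infty)$ satisfies
\[
P\Big(\calH_n(\alpha)\subseteq\big[\Xbar_n\pm w(\alpha)\sigmahat_n/\sqrt n\big]\Big)\to1
\]
for every $\alpha\in(0,1)$ and every nondegenerate, compactly supported $P$. Then
\[
\liminf_{\alpha\to0}\frac{w(\alpha)}{\sqrt{2\log(1/\alpha)}}>1 .
\]
Conversely, every number in $(1,\infty)$ is the limit of this ratio for an interval of Corollary~\ref{cor:ci}.
\end{theorem}

\section{Conclusions}

Balance is the exact condition under which the \iwr{} statistic is an asymptotic e-variable for all $\lambda$, both pointwise and uniformly. Attraction to a Gaussian is the exact condition under which it is sharp. On balanced families the method of mixtures works as broadly as it does pointwise under finite variance. The capped Gaussian mixture then attains every growth rate and every leading width constant that is possible under finite variance.

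Our results concern iid data at a fixed sample size, and they do not address the confidence sequences of~\cite[Section 4]{chugg}. We also do not characterize validity at one prescribed $\lambda$, or for $\lambda\ge0$ alone. For those questions balance is sufficient but not necessary.

\appendix
\section{Omitted Proofs}\label{app:proofs}

We drop the subscript $P$ when no confusion can arise. Since $s^2V_n^2\ge\sum_{i\le n}\tau(sY_i)^2$, the Chernoff bound for sums of independent $[0,1]$-valued variables gives
\begin{equation}\label{eq:chernoff}
P\big(s^2V_n^2<nq(s)/2\big)\le e^{-nq(s)/8}.
\end{equation}

Suppose that $\calP$ is balanced. Then $\beta$ is nondecreasing, and it is bounded on $(0,\infty)$ because $|b|/q\le1/\eps$ whenever $q>\eps$. Put $\beta(0)=0$ and
\[
\omega(\eps):=2\int_0^1\beta(\eps/r^2)\dd r .
\]
The function $\omega$ is bounded and nondecreasing, and $\omega\ge\beta$. By bounded convergence, $\omega(\eps)\to0$ as $\eps\downarrow0$. The following lemma transfers balance from $\tau$ to other odd functions.

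\begin{lemma}\label{lem:odd}
Let $\calP$ be balanced. Let $h$ be odd, bounded and twice continuously differentiable, with $|h''(r)|\le A\min\{r,r^{-3}\}$ for $r>0$. Then for all $P\in\calP$ and $s>0$,
\[
|\E_Ph(sY)|\le A\,q_P(s)\,\omega(q_P(s)).
\]
\end{lemma}

\begin{proof}
The derivative $h'$ has a limit at infinity, and this limit is zero because $h$ is bounded. Integrating twice gives $h(y)=-\int_0^\infty h''(r)\min\{y,r\}\dd r$ for $y\ge0$. By oddness, $h(y)=-\int_0^\infty rh''(r)\tau(y/r)\dd r$ for all $y$. Fubini's theorem yields
\[
\E h(sY)=-\int_0^\infty rh''(r)\,b(s/r)\dd r .
\]
Write $q=q(s)$. By~\eqref{eq:doubling}, $|b(s/r)|\le r^{-2}q\,\beta(q/r^2)$ for $r\le1$, and $|b(s/r)|\le q\,\beta(q)$ for $r\ge1$. So the integral is at most $Aq\{\int_0^1\beta(q/r^2)\dd r+\beta(q)\}\le Aq\,\omega(q)$ in absolute value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}\label{proof:examples}

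Part (i) holds because $b\equiv0$.

For (ii), suppose that $0<q(s)\le\eps$ and $\ell:=\ell(\eps)<1/2$. Let
\[
m(r):=r^2q(s/r)=\int_0^r2v\,P(s|Y|>v)\dd v .
\]
For $r\ge1$ we have $P(s|Y|>r)\le\ell q(s/r)=\ell m(r)/r^2$. Hence $m'(r)\le2\ell m(r)/r$ almost everywhere on $[1,\infty)$, and so $m(r)\le r^{2\ell}q(s)$. It follows that
\begin{equation}\label{eq:overshoot}
\E(s|Y|-1)_+=\int_1^\infty P(s|Y|>r)\dd r\le\frac{\ell}{1-2\ell}\,q(s).
\end{equation}
So far we have not used the mean. If $\E Y=0$, then $|b(s)|=|\E[sY-\tau(sY)]|\le\E(s|Y|-1)_+$. Thus $\beta(\eps)\le\ell/(1-2\ell)\to0$.

For (iii), rescale so that $\sigma_P=1$; this leaves $\ell$ unchanged. Choose $K$ with $\E_P\min\{Y^2,K^2\}\ge1/2$ for all $P$. Then $q(s)\ge s^2/2$ for $s\le1/K$. If $q(s)\le\eps<1/(2K^2)$, monotonicity of $q$ forces $s\le\sqrt{2\eps}<1/K$. Therefore
\[
P(s|Y|>1)/q(s)\le2\,\E\big[Y^2\ind{|Y|>(2\eps)^{-1/2}}\big],
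\]
which tends to zero uniformly in $P$.

For (iv), write $b(s)=-\int_1^\infty\{P(sY>r)-P(sY<-r)\}\dd r$ and $q(s)=\int_0^12rP(s|Y|>r)\dd r$. By Karamata's theorem on integrals of regularly varying functions~\cite[Section 1.5.6]{bgt}, as $s\to0$,
\[
\frac{b(s)}{P(s|Y|>1)}\to\frac{1-2\rho}{p-1},\qquad \frac{q(s)}{P(s|Y|>1)}\to\frac{2}{2-p}.
\]
Hence $b(s)/q(s)\to0$ if and only if $\rho=1/2$.\qed

\subsection{Proof of Proposition~\ref{prop:comparison}}\label{proof:comparison}

\subsubsection{The tail bound.}

Balance is preserved when $Y$ is replaced by $-Y$, so it suffices to bound $P(T_n\ge x)$.

\paragraph{Step I.} Let $J(y)=e^{y-ay^2/2}$ and $c=(1-e^{-(a-1)/2})/2$. The even part of $J$ satisfies
\[
\cosh(y)e^{-ay^2/2}\le e^{-(a-1)y^2/2}\le1-2c\,\tau(y)^2 .
\]
The odd part $\sinh(y)e^{-ay^2/2}$ satisfies the hypotheses of Lemma~\ref{lem:odd}. Hence there is $\eps\in(0,1)$, not depending on $P$, such that $\E J(sY)\le1-cq(s)$ whenever $q(s)\le\eps$.

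Let $s_0=\sup\{s:q(s)\le\eps\}\in(0,\infty]$ and $\psi(s)=\E[1-e^{-s^2Y^2/4}]\le q(s)$. Since $J(y)\le e^{y-y^2/2}\le e^{1-y^2/4}$, we have for $0<s<s_0$
\begin{equation}\label{eq:J}
\E J(sY)\le1-c\psi(s),\qquad s\,\E[Y^2J(sY)]\le2e\,\psi'(s).
\end{equation}

\paragraph{Step II.} Define
\[
W:=\int_0^{s_0}sV_n^2\exp\big(sS_n-as^2V_n^2/2\big)\dd s .
\]
Expand $V_n^2=\sum_iY_i^2$. Tonelli's theorem, independence and~\eqref{eq:J} give
\[
\E W=\int_0^{s_0}ns\,\E[Y^2J(sY)]\,\big(\E J(sY)\big)^{n-1}\dd s
\le2e\int_0^{s_0}n\psi'(s)(1-c\psi(s))^{n-1}\dd s\le\frac{2e}{c}.
\]
When $V_n>0$, the substitution $v=sV_n$ gives $W=\int_0^{s_0V_n}v\,e^{vT_n-av^2/2}\dd v$. Let $x\ge2a$. On the event $\{T_n\ge x,\ s_0V_n\ge x\}$, restricting the integral to $v\in[x/a-1,x/a]$ shows that $W\ge e^{x^2/(2a)-a/2}$. By Markov's inequality,
\begin{equation}\label{eq:pseudo}
P(T_n\ge x,\ s_0V_n\ge x)\le C_0e^{-x^2/(2a)}
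\end{equation}
with $C_0$ depending only on $a$. After enlarging $C_0$, this holds for all $x>0$.

\paragraph{Step III.} If $s_0=\infty$, then~\eqref{eq:pseudo} is already the required bound. Otherwise $q(s_0)=\eps$. Let $x_n=\sqrt{n\eps/2}$. By~\eqref{eq:chernoff} and~\eqref{eq:pseudo},
\[
P(T_n\ge x)\le C_0e^{-x^2/(2a)}+e^{-n\eps/8}\qquad(0<x\le x_n).
\]
For $x>x_n$ we use the bound at $x_n$, which is at most $(C_0+1)e^{-n\eps/8}$ because $a\le2$. This proves (i) with $\gamma=\eps/8$.

\subsubsection{Symmetrization.}

Identify $P$ with the law of $Y$, and let $\widetilde P$ be the law of $\xi_1Y$. For $\eta\in[0,1]$ put $P_\eta=(1-\eta)P+\eta\widetilde P$. Then $q_{P_\eta}=q_P$ and $b_{P_\eta}=(1-\eta)b_P$. The family of all $P_\eta$ is therefore balanced, and~\eqref{eq:expmoments}, which follows from part (i), holds for it.

If $g$ is continuous and $|g(t)|\le Ce^{C|t|}$, then for each $\delta>0$ there is a smooth, compactly supported $f$ with $|g(t)-f(t)|\le\delta e^{(C+1)|t|}$. By~\eqref{eq:expmoments} it suffices to treat such $f$. Below, $C_f$ denotes constants that depend only on $f$, and $n\ge2$.

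\paragraph{Step I.} The map $\eta\mapsto\E_{P_\eta}f(T_n)$ is a polynomial, equal to $\E_Pf(T_n)$ at $0$ and to $\E_Pf(\widetilde T_n)$ at $1$. Let $F(y)$ be the value of $f(T_n)$ when $Y_n=y$, with $Y_1,\dots,Y_{n-1}$ held fixed. Since $T_n$ is symmetric in the observations,
\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm d\eta}\E_{P_\eta}f(T_n)=-n\,\E_{P_\eta}[D],\qquad D:=\int\frac{F(y)-F(-y)}2\dd P(y).
\end{equation}
If $V_{n-1}>0$, then the integrand in $D$ is $h_t(y/V_{n-1})$, where $t=T_{n-1}$ and
\[
h_t(r):=\tfrac12\{f(z_+(r))-f(z_-(r))\},\qquad z_\pm(r):=\frac{t\pm r}{\sqrt{1+r^2}} .
\]
The function $h_t$ is odd, so $h_t''(0)=0$, and $|h_t'''|\le C_f(1+|t|)^3$ on $[0,1]$. Also $z_\pm'(r)=(\pm1-tr)(1+r^2)^{-3/2}$. For $r\ge1$, therefore, $|z_\pm'|$ and $|z_\pm''|$ are at most constant multiples of $(1+|t|)r^{-2}$ and $(1+|t|)r^{-3}$ respectively. Altogether,
\[
|h_t''(r)|\le C_f(1+|t|)^3\min\{r,r^{-3}\}.
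\]
Lemma~\ref{lem:odd} now gives
\begin{equation}\label{eq:D}
|D|\le C_f(1+|T_{n-1}|)^3\,U\omega(U),\qquad U:=q_P(1/V_{n-1}).
\end{equation}
If $V_{n-1}=0$, then $U=q_P(\infty)$ and $D=\frac12(f(1)-f(-1))\,\E_P\sgn Y$. Since $|\E_P\sgn Y|=\lim_{s\to\infty}|b_P(s)|\le U\beta(U)$, the bound~\eqref{eq:D} holds in this case too.

\paragraph{Step II.} Let $0<v<q_P(\infty)$, and choose $s$ with $q_P(s)=v$. If $U>v$, then $sV_{n-1}<1$, and so $\sum_{i<n}\tau(sY_i)^2<1$. Because $e^{-z}\le1-z/2$ on $[0,1]$, Markov's inequality gives
\[
P_\eta(U>v)\le e\,\big(\E e^{-\tau(sY)^2}\big)^{n-1}\le e^{1-(n-1)v/2}\le e^{1-nv/4}.
\]
For $v\ge q_P(\infty)$ the probability is zero. Hence every moment of $nU$ is bounded uniformly in $n$, $P$ and $\eta$.

For any $\eps>0$ we have $\omega(U)\le\omega(\eps)+\|\omega\|_\infty U/\eps$. Combining~\eqref{eq:interp}, \eqref{eq:D}, \eqref{eq:expmoments} and Cauchy--Schwarz, we obtain
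\[
\sup_{P\in\calP}|\E_Pf(T_n)-\E_Pf(\widetilde T_n)|\le C'\Big(\omega(\eps)+\frac1{n\eps}\Big),
\]
with $C'$ independent of $n$ and $\eps$. Let $n\to\infty$ and then $\eps\downarrow0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\subsubsection{(a) implies (b), and (b) implies (c).}

Under (a), statement (b) follows from~\eqref{eq:hoeffding} and Proposition~\ref{prop:comparison}(ii) with $g(t)=e^{\lambda t}$. The claim on uniform integrability follows from~\eqref{eq:expmoments}, since $\sup_{|\lambda|\le R}E_n^{\iwr}(\theta;\lambda)\le e^{R|T_n|}$. For data-dependent $\lambda_n$, the mean value theorem gives
\[
|E_n^{\iwr}(\theta;\lambda_n)-E_n^{\iwr}(\theta;\lambda)|\le|\lambda_n-\lambda|\,(|T_n|+R)\,e^{R|T_n|}.
\]
The mean of the right side tends to zero uniformly in $P$, by Cauchy--Schwarz and~\eqref{eq:expmoments}.

Now assume (b). Jensen's inequality gives $\lambda\E_PT_n\le\lambda^2/2+\log\E_P[E_n^{\iwr}(\theta;\lambda)]$. Applying this to $\pm\lambda$ with $\lambda>0$, we find that $\limsup_n\sup_P|\E_PT_n|\le\lambda/2$. Letting $\lambda\downarrow0$ proves (c).

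\subsubsection{(c) implies (a).}

A law with $Y\equiv0$ plays no role in $\beta$, so assume that $P(Y\neq0)>0$. With $\erf(y)=\frac2{\sqrt\pi}\int_0^ye^{-v^2}\dd v$, define
\[
H(s):=\E[\erf(sY)],\qquad u(s):=\E\big[1-e^{-s^2Y^2}\big]\le q(s).
\]
These are smooth analogues of $b$ and $q$. We will express $\E T_n$ as a transform of $H$, invert the transform, and then return to $b$.

\paragraph{Step I: A formula for the mean.} The function $u$ is a continuous increasing bijection from $[0,\infty)$ onto $[0,q(\infty))$. Define $G$ on $[0,1]$ by $G(u(s))=H(s)$, and by $G(v)=\lim_{s\to\infty}H(s)$ for $v\ge q(\infty)$. For $s>0$ we have $H'(s)=\frac2{\sqrt\pi}\E[Ye^{-s^2Y^2}]$, and $\int_0^\infty|H'|\le1$.

Insert $1/V_n=\frac2{\sqrt\pi}\int_0^\infty e^{-s^2V_n^2}\dd s$ into $\E T_n=n\E[Y_1/V_n]$, where the ratio is zero if $Y_1=0$. Fubini's theorem applies because $|Y_1|/V_n\le1$. For $n\ge2$ we get
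\begin{equation}\label{eq:mean}
\E T_n=n\int_0^\infty H'(s)(1-u(s))^{n-1}\dd s=n(n-1)\int_0^1G(v)(1-v)^{n-2}\dd v .
\end{equation}
The second equality comes from writing $(1-u(s))^{n-1}=\int_{u(s)}^1(n-1)(1-v)^{n-2}\dd v$ and using Fubini's theorem again.

\paragraph{Step II: A regularity estimate.} We claim that for $0\le r\le r'\le s$ with $s>0$,
\begin{equation}\label{eq:regular}
|H(r')-H(r)|\le\frac{r'-r}{s}\big(|H(s)|+u(s)\big)+2\big(u(s)-u(r)\big).
\end{equation}
For $0\le x\le v\le y$ we have $0\le e^{-v^2}-e^{-y^2}\le e^{-(v-x)^2}(e^{-x^2}-e^{-y^2})$. Integrating over $v$ gives
\[
0\le\frac2{\sqrt\pi}\int_x^y\big(e^{-v^2}-e^{-y^2}\big)\dd v\le e^{-x^2}-e^{-y^2}.
\]
Take $x=r|Y|$ and $y=s|Y|$, multiply the middle term by $\sgn Y$, and take expectations. This gives
\[
|H(s)-H(r)-(s-r)H'(s)|\le u(s)-u(r).
\]
At $r=0$ we obtain $s|H'(s)|\le|H(s)|+u(s)$. Comparing the instances at $r$ and $r'$ then proves~\eqref{eq:regular}.

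\paragraph{Step III: Inversion.} We show that (c) implies
\begin{equation}\label{eq:erfbalance}
\beta^*(\eps):=\sup\big\{|H_P(s)|/u_P(s):P\in\calP,\ 0<u_P(s)\le\eps\big\}\to0\qquad(\eps\downarrow0).
\end{equation}
Suppose not. Then there are $d\in(0,1]$, laws $P_k\in\calP$ and scales $s_k$ such that, writing $H_k$, $u_k$ and $G_k$ for the functions attached to $P_k$, we have $u_k(s_k)\to0$ and $|H_k(s_k)|\ge d\,u_k(s_k)$.

The function $|H_k|/u_k^2$ is bounded on $[s_k,\infty)$. Choose $s_k'\ge s_k$ at which it is at least its value at $s_k$ and at least half its supremum over $[s_k,\infty)$. Then $|H_k(s_k')|\ge d\,u_k(s_k')^2/u_k(s_k)$. This implies $|H_k(s_k')|\ge d\,u_k(s_k')$. Since $|H_k|\le1$, it also implies $u_k(s_k')\to0$.

Rescaling or reflecting $Y$ does not change $|\E T_n|$. We may therefore assume that $s_k'=1$ and $H_k(1)>0$. With $v_k=u_k(1)$ and $m_k=H_k(1)$, we have
\begin{equation}\label{eq:normalized}
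v_k\to0,\qquad m_k\ge d\,v_k,\qquad |H_k(s)|\le2m_k\,(u_k(s)/v_k)^2\quad\text{for }s\ge1 .
\end{equation}
Define $\Gamma_k(w)=G_k(v_kw)/m_k$ for $0\le w\le1/v_k$, and $\Gamma_k(w)=0$ for larger $w$. We will establish three properties of $\Gamma_k$ and show that they are incompatible.

First, for $r\le1$, \eqref{eq:regular} with $r'=s=1$ gives $|H_k(r)|\le2m_k+3v_k\le5m_k/d$. Together with~\eqref{eq:normalized}, this shows that
\begin{equation}\label{eq:G1}
|\Gamma_k(w)|\le(5/d)(1+w^2)\qquad(w\ge0).
\end{equation}

Second, let $\eta=(d/28)^4$. Suppose that $r<1$ satisfies $u_k(r)\ge(1-\eta)v_k$, and define $s>1$ by $s^2=1+(1-r^2)/\sqrt\eta$. Concavity of $z\mapsto u_k(\sqrt z)$ gives
\[
u_k(s)-v_k\le\frac{s^2-1}{1-r^2}\big(v_k-u_k(r)\big)\le\sqrt\eta\,v_k .
\]
In particular $u_k(s)\le2v_k$, so $|H_k(s)|\le8m_k$ by~\eqref{eq:normalized}. Also $(1-r)/s\le\sqrt{1-r^2}/s\le\eta^{1/4}$. Now~\eqref{eq:regular} with $r'=1$ gives
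\[
|m_k-H_k(r)|\le\eta^{1/4}(8m_k+2v_k)+2(\sqrt\eta+\eta)v_k\le14\eta^{1/4}m_k/d=m_k/2 .
\]
Hence
\begin{equation}\label{eq:G2}
\Gamma_k(w)\ge1/2\qquad(1-\eta\le w\le1).
\end{equation}

Third, fix an integer $j\ge1$ and take $n=\lceil j/v_k\rceil$. By~\eqref{eq:mean},
\[
\E_{P_k}T_n=n(n-1)v_km_k\int_0^{1/v_k}\Gamma_k(w)(1-v_kw)^{n-2}\dd w .
\]
The left side tends to zero by (c), while the factor before the integral has lower limit at least $dj^2$. So the integral tends to zero. The kernel $(1-v_kw)^{n-2}\ind{w\le1/v_k}$ converges pointwise to $e^{-jw}$, and it is at most $e^{-w/2}$ for large $k$. By~\eqref{eq:G1} and dominated convergence,
\begin{equation}\label{eq:G3}
\int_0^\infty\Gamma_k(w)e^{-jw}\dd w\to0\qquad\text{for every integer }j\ge1 .
\end{equation}

Let $\chi\ge0$ be continuous and supported in $[1-\eta,1]$, with integral one. By the Weierstrass theorem in the variable $e^{-w}$, for each $\delta>0$ there is a polynomial $p$ with $|\chi(w)-e^{-w}p(e^{-w})|\le\delta e^{-w}$ for all $w\ge0$. Then~\eqref{eq:G1} and~\eqref{eq:G3} give $\limsup_k|\int\Gamma_k\chi|\le15\delta/d$. Since $\delta$ is arbitrary, this contradicts~\eqref{eq:G2}. Thus~\eqref{eq:erfbalance} holds.

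\paragraph{Step IV: Returning to the clipped mean.} On $[0,1]$ let $\phi(z)=1/z$ for $z\ge1/e$ and $\phi(z)=-1/(1-z)$ for $z<1/e$. This function is bounded, and
\[
\ind{|v|\le1}=z+z(1-z)\phi(z)\qquad\text{when }z=e^{-v^2}.
\]
Fix $\delta>0$. Polynomials are dense in $L^1$ of every finite Borel measure on $[0,1]$, so some polynomial $p$ satisfies $\int_0^\infty|p-\phi|(e^{-v^2})\,e^{-v^2}\dd v\le\delta$. With $z=e^{-v^2}$ as before, put
\[
\tau_\delta(y):=\int_0^y\big(z+z(1-z)p(z)\big)\dd v=\sum_{j=1}^Nc_j\erf(\sqrt j\,y).
\]
The second expression is available because the integrand is a polynomial in $z$ with no constant term. We have $\tau(y)=\int_0^y\ind{|v|\le1}\dd v$, and $1-e^{-v^2}\le\tau(y)^2$ for $|v|\le|y|$. Therefore $|\tau_\delta(y)-\tau(y)|\le\delta\,\tau(y)^2$ for all $y$.

Suppose that $0<q(s)\le\eps$. Then $u(\sqrt j\,s)\le jq(s)$ by~\eqref{eq:doubling}, and so
\[
|b(s)|\le\delta q(s)+\sum_{j\le N}|c_j|\,|H(\sqrt j\,s)|\le\Big(\delta+\beta^*(N\eps)\sum_{j\le N}j|c_j|\Big)q(s).
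\]
By~\eqref{eq:erfbalance}, $\limsup_{\eps\downarrow0}\beta(\eps)\le\delta$. Since $\delta$ was arbitrary, $\calP$ is balanced.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{proof:sharp}

Let $M_n=\max_{i\le n}|Y_i|/V_n$, with $M_n=1$ if $V_n=0$. Clearly (c) implies (b).

\paragraph{(a) implies (c).} Choose $\eps_0$ with $\ell(\eps_0)<1$. For each $P$, the ratio $P(s|Y|>1)/q(s)$ tends to one as $s\to\infty$, and so $q_P(\infty)>\eps_0$. Given $L>0$ and $n\ge L/\eps_0$, we can therefore choose $s$ with $q(s)=L/n$. A union bound and~\eqref{eq:chernoff} give
\[
P\big(M_n>\sqrt{2/L}\big)\le L\,\ell(L/n)+e^{-L/8}.
\]
Hence $\sup_P\E_PM_n\to0$.

Conditionally on data with $V_n>0$, the Berry--Esseen theorem bounds the Kolmogorov distance from $\widetilde T_n$ to $Z$ by $\sum_i|Y_i|^3/V_n^3\le M_n$. Thus $\widetilde T_n$ converges in distribution to $Z$ along every sequence $P_n\in\calP$. By~\eqref{eq:hoeffding}, $g(\widetilde T_n)$ is uniformly integrable, so $\sup_P|\E_Pg(\widetilde T_n)-\E g(Z)|\to0$. Propositions~\ref{prop:examples}(ii) and~\ref{prop:comparison}(ii) now give (c).

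\paragraph{(b) implies (a).} By Theorem~\ref{thm:main}, $\calP$ is balanced. Proposition~\ref{prop:comparison}(ii) then shows that $\E_Pe^{\widetilde T_n-1/2}\to1$ uniformly. Bounding all factors but the largest by $\cosh y\le e^{y^2/2}$, we have
\[
\E\big[e^{\widetilde T_n-1/2}\mid Y_1,\dots,Y_n\big]\le\cosh(M_n)e^{-M_n^2/2},
\]
and this also holds when $V_n=0$. The function $\cosh(m)e^{-m^2/2}$ decreases strictly from one on $[0,1]$. So $M_n\to0$ in probability, uniformly in $P$. In particular, no $P\in\calP$ has $Y\equiv0$.

Suppose that $\ell(\eps)\not\to0$. Then there are $\delta>0$, $P_k$ and $s_k$ with $q_k:=q_{P_k}(s_k)\to0$ and $P_k(s_k|Y|>1)\ge\delta q_k>0$. Take $n=\lceil1/q_k\rceil$ and $L=4/(1-e^{-\delta})$. With probability at least $1-e^{-\delta}$, some $i\le n$ has $s_k|Y_i|>1$. By Markov's inequality, $\sum_i\tau(s_kY_i)^2\le L$ with probability at least $1-2/L$. On the intersection of these events,
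\[
V_n^2\le\max_iY_i^2\cdot\sum_i\tau(s_kY_i)^2\le L\max_iY_i^2 .
\]
Hence $P_k(M_n^2\ge1/L)\ge(1-e^{-\delta})/2$, a contradiction.

Thus $\ell(\eps)\to0$, and~\eqref{eq:overshoot} shows that $\E_P|Y|<\infty$ for each $P$. By dominated convergence, $b(s)/s\to\E_PY$ and $q(s)/s\to0$ as $s\to0$. Balance therefore forces $\E_PY=0$. Since $Y\not\equiv0$, the law $P$ is nondegenerate.\qed

\subsection{Proof of Proposition~\ref{prop:limits}}\label{proof:limits}

For (i), given $\eps\in(0,1)$, choose $z$ so that $P=(1-\eps)Q+\eps\delta_z$ has mean zero. Then $P\in\calM_2(0)$ and $\E_P[E_n]\ge(1-\eps)^n\E_Q[E_n]$. So the upper limit in (i) is at most $-\log(1-\eps)$, which can be made arbitrarily small.

For (ii), give $\calM_2(0)$ the metric $\|P-P'\|=\int(1+x^2)\dd|P-P'|$. It is complete, being a closed subset of a Banach space of signed measures. The sets
\[
F_N:=\{P\in\calM_2(0):\E_P[E_n]\le2\text{ for all }n\ge N\}
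\]
cover $\calM_2(0)$. They are closed, because $P\mapsto\E_P[E_n\wedge K]$ is continuous for each $K<\infty$. By Baire's theorem, some $F_N$ has nonempty interior.

Nondegenerate, compactly supported laws are dense in $\calM_2(0)$. To see this, condition a given law on a long interval, and restore the mean by mixing with a small multiple of a law on $\{-1,1\}$. Hence $F_N$ contains an open ball of some radius $r>0$ about such a law $P_0$. Let $\sigma^2$ be its variance.

The case $\mu=0$ is now immediate. For $\mu\ne0$, put $t=2\sigma^2\mu^2/r$, and for large $n$ define
\[
\mathrm dQ_n=\Big(1+\frac{\mu x}{\sigma\sqrt n}\Big)\mathrm dP_0,\qquad
z_n=-\Big(1-\frac tn\Big)\frac{\mu\sigma\sqrt n}{t},\qquad
P_n=\Big(1-\frac tn\Big)Q_n+\frac tn\,\delta_{z_n}.
\]
The probability measure $Q_n$ has mean $\mu\sigma/\sqrt n$, so $P_n\in\calM_2(0)$. Moreover $\|Q_n-P_0\|\to0$ and $tz_n^2/n\to\sigma^2\mu^2/t=r/2$. Thus $P_n\in F_N$ for large $n$, and
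\[
2\ge\E_{P_n}[E_n]\ge(1-t/n)^n\,\E_{Q_n}[E_n]=(1-t/n)^n\,\E_{P_0}[E_nL_n(\mu)].
\]
This proves (ii) with $B=2\sigma^2/r$.\qed

\medskip
We record a consequence for the next two proofs. Since $P_0$ has compact support, $L_n(\mu)>0$ for large $n$, and a Taylor expansion gives $\log L_n(\mu)=\mu S_n/(\sigma\sqrt n)-\mu^2/2+o_P(1)$. Hence, under $P_0$ and with $\theta=0$,
\begin{equation}\label{eq:lan}
\Big(T_n,\ \frac{\sqrt n\,\Xbar_n}{\sigmahat_n},\ L_n(\mu)\Big)\xrightarrow{d}\big(Z,\ Z,\ e^{\mu Z-\mu^2/2}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{proof:mix}

Every singleton in $\calM_2(\theta)$ is balanced, by Proposition~\ref{prop:examples}. So (a) implies (b).

\paragraph{(b) implies (c).} Assume without loss of generality that $\theta=0$. By convexity, $\overline E_n$ is the larger of the two numbers $g_\nu(\pm\sqrt n)\wedge K_n$. These are the values of $E_n^\nu$ under $Q=\delta_{\pm1}$, so Proposition~\ref{prop:limits}(i) gives the second condition in (c).

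Next combine Proposition~\ref{prop:limits}(ii) with~\eqref{eq:lan} and Fatou's lemma for convergence in distribution. Since $K_n\to\infty$, we obtain
\[
\int e^{\lambda\mu}\dd\nu(\lambda)=\E\big[g_\nu(Z)e^{\mu Z-\mu^2/2}\big]\le2e^{B\mu^2}\qquad(\mu\in\R).
\]
Integrating over $\mu\sim N(0,v)$ with $0<v<1/(2B)$ shows that $\int e^{v\lambda^2/2}\dd\nu(\lambda)<\infty$.

\paragraph{(c) implies (a).} From $\lambda t-\lambda^2/2\le c\lambda^2+t^2/(2+4c)$ we get
\begin{equation}\label{eq:gbound}
g_\nu(t)\le C_1e^{t^2/(2+4c)},\qquad C_1=\int e^{c\lambda^2}\dd\nu(\lambda).
\end{equation}
Choose $a\in(1,2]$ with $a<1+2c$, and take $C$ and $\gamma$ from Proposition~\ref{prop:comparison}(i). For $0<x\le x_n:=\sqrt{2a\gamma n}$ we have $P(|T_n|\ge x)\le2Ce^{-x^2/(2a)}$.

Let $R$ be a positive integer. Split the range $R\le|T_n|<x_n$ into unit intervals, and use $E_n^\nu\le\overline E_n$ when $|T_n|\ge x_n$. This gives
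\[
\sup_P\E_P\big[E_n^\nu\ind{|T_n|\ge R}\big]\le2CC_1\sum_{j\ge R}\exp\Big(\frac{(j+1)^2}{2+4c}-\frac{j^2}{2a}\Big)+2C\,\overline E_ne^{-\gamma n}.
\]
The last term tends to zero as $n\to\infty$. The sum is the tail of a convergent series, so it tends to zero as $R\to\infty$.

For the remaining range, take a continuous, compactly supported $f$ with $g_\nu\mathbf 1_{[-R,R]}\le f\le g_\nu$. By Proposition~\ref{prop:comparison}(ii) and~\eqref{eq:hoeffding}, uniformly in $P$,
\[
\E_P\big[E_n^\nu\ind{|T_n|<R}\big]\le\E_Pf(T_n)\le\E_Pg_\nu(\widetilde T_n)+o(1)\le1+o(1).
\]
Letting $n\to\infty$ and then $R\to\infty$ proves (a).

\paragraph{The untruncated case.} If $\int e^{c\lambda^2}\dd\nu<\infty$ for every $c$, then (c) follows from~\eqref{eq:gbound}. Conversely, if (c) holds with $K_n\equiv\infty$, then for every $\delta>0$ there is $C_\delta$ with $g_\nu(t)\le C_\delta e^{\delta t^2}$ for all $t$. Hence $\int e^{c\lambda^2}\dd\nu(\lambda)=\E g_\nu(\sqrt{1+2c}\,Z)<\infty$ for every $c>0$.\qed

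\subsection{Proof of Theorem~\ref{thm:width}}\label{proof:width}

By definition, $E_n=\sup_{\alpha>0}\ind{0\notin\calH_n(\alpha)}/\alpha$ is an asymptotic e-variable for $\calM_2(0)$. Take $P_0$ and $B$ from Proposition~\ref{prop:limits}(ii). Fix $\alpha\in(0,1)$ and write $w=w(\alpha)$. With $P_0$-probability tending to one,
\[
E_n\ge\alpha^{-1}\ind{\sqrt n\,\Xbar_n>w\sigmahat_n}.
\]
By~\eqref{eq:lan} and Fatou's lemma, it follows that for all $\mu\in\R$,
\[
\alpha^{-1}\,\mathbb P(Z>w-\mu)=\alpha^{-1}\,\E\big[e^{\mu Z-\mu^2/2}\ind{Z>w}\big]\le2e^{B\mu^2}.
\]
The choice $\mu=0$ shows that $w(\alpha)\to\infty$ as $\alpha\to0$. Now take $\mu=w/(1+2B)$. Since $\log\mathbb P(Z>x)\sim-x^2/2$ as $x\to\infty$,
\[
\log(1/\alpha)\le(1+o(1))\Big(\frac{(w-\mu)^2}{2}+B\mu^2\Big)=(1+o(1))\,\frac{Bw^2}{1+2B}.
\]
The lower limit in the theorem is therefore at least $\sqrt{1+1/(2B)}>1$.

Conversely, the interval of Corollary~\ref{cor:ci} is an \aphci{} on $\calM_2$, and it satisfies the hypothesis with $w(\alpha)=y_\alpha+1$. For this choice the ratio tends to $\sqrt{1+\kappa^{-2}}$, which ranges over $(1,\infty)$ as $\kappa$ varies.\qed

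\end{document}
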